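\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\tot}{\mathrm{t}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mm}{\mathfrak{m}}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\Notind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\mathchardef\nn=12854\hss$\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
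\def\ind{\mathop{\mathpalette\Ind{}}}
\def\nind{\mathop{\mathpalette\Notind{}}}

\title{Symmetry of generic independence in arbitrary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define \emph{total independence} and prove that it is symmetric over every set in every first-order theory. It specializes to forking independence in simple theories, to Kim-independence over models in NSOP$_1$ theories, and to generic stability independence in treeless theories. Generic stability independence itself turns out to be neither symmetric nor right transitive in general, which answers a question of Kaplan, Ramsey and Simon. Both properties fail in real closed fields, in algebraically closed valued fields, and in an $\omega$-categorical NSOP$_4$ theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

We prove a symmetry theorem for independence that has no hypothesis on the theory or on the base. Symmetry is usually a reward for tameness. Kim proved it for forking in simple theories \cite{Kim}, Kaplan and Ramsey proved it for Kim-independence over models in NSOP$_1$ theories \cite{KR}, and in each case it characterizes the class. Mutchnik's Conant-independence can be symmetric only in NSOP$_4$ theories \cite{MutConant}. Algebraic independence is always symmetric, but it differs from forking already in stable theories. Kaplan, Ramsey and Simon \cite{KRS} found a better candidate. Starting from Simon's generically stable partial types \cite{Simon}, they defined \emph{GS-independence}, which makes sense over all sets in all theories and agrees with forking and Kim-independence in the two classes above. They proved it symmetric in treeless theories, and asked whether it is always symmetric and always transitive on the right \cite[Question 2.6]{KRS}. We answer both questions negatively, and we isolate a part of GS-independence which is symmetric in every theory and which is all of it in the three known cases.

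After collecting the necessary background in Section \ref{sec:background}, we turn in Section \ref{sec:total} to \emph{total Morley sequences}: indiscernible sequences in which any two successive blocks are GS-independent. The central result is Theorem \ref{thm:main}. It says that if a total Morley sequence $I$ is indiscernible over a tuple $a$, then $a$ begins a total Morley sequence $J$ such that $I$ and $J$ are mutually indiscernible. Sequences with independent blocks have been studied for other relations: by Adler for algebraic independence \cite{Adler}, by Kaplan and Ramsey for Kim-independence \cite{KR}, and by Hanson for bounded ultraimaginary independence \cite{Hanson}. The last two papers construct them from indiscernible trees. Our proof instead combines a counting argument with a transfinite construction of ind-definable partial types.

In Section \ref{sec:symmetry}, we call $a$ \emph{totally independent} from $b$ over $A$ if $b$ begins a total Morley sequence over $A$ that is indiscernible over $Aa$. Theorem \ref{thm:props} shows that, in every theory, this relation satisfies symmetry, full existence, extension, local character and anti-reflexivity, and that it lies between dividing independence and GS-independence. It equals GS-independence in simple theories, in treeless theories, and over models in NSOP$_1$ theories. It satisfies the independence theorem over models exactly when the theory is NSOP$_1$.

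The last two sections show that passing to a smaller relation was necessary. In Section \ref{sec:fields}, we prove that GS-independence is neither symmetric nor right transitive in real closed fields and in algebraically closed valued fields, even over models. The same configuration limits every possible repair: in these theories, a symmetric relation between coheir independence and GS-independence can have neither transitivity nor strong finite character. In particular, total independence lacks these two properties in general. In Section \ref{sec:nsop4}, we locate the failure of symmetry in the SOP$_n$ hierarchy. GS-independence is symmetric over models in NSOP$_3$ theories, by \cite{KRS} and the theorems of Mutchnik \cite{MutNSOP2} and Chernikov \cite{Chernikov}, and we show that this stops at NSOP$_4$.

\section{Generic stability and genericity}\label{sec:background}

This section fixes notation and records what we use from \cite{Simon} and \cite{KRS}. Numbered references to \cite{KRS} follow the arXiv version.

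\subsection{Partial types}

Let $T$ be a complete theory with monster model $\MM$. Sets and tuples are small, but may be infinite. A \emph{partial type} $\pi(x)$ is a consistent set of formulas over $\MM$, closed under conjunction and consequence, and $\pi|C$ is its set of formulas over $C$. If $a\vDash\pi|C$, then $\tp(a/C)\cup\pi$ is consistent. Hence, for any $C'\supseteq C$, some conjugate of $a$ over $C$ realizes $\pi|C'$. We use this constantly.

\begin{defn}[\cite{Simon}]
A partial type $\pi(x)$ is \emph{ind-definable over $A$} if, for each $\varphi(x;y)$, the set $\{m:\varphi(x;m)\in\pi\}$ is a union of $A$-definable sets. A \emph{Morley sequence in $\pi$ over $A$} is a sequence $(a_i)$, indexed by an ordinal and not necessarily indiscernible, with $a_i\vDash\pi|Aa_{<i}$ for all $i$. We say $\pi$ is \emph{generically stable over $A$} if it is ind-definable over $A$ and each formula of $\pi$ holds of all but finitely many terms of every such sequence.
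\end{defn}

If $\pi$ is ind-definable over $A$, then the condition $a\vDash\pi|Ac$ on $(a,c)$ is type-definable over $A$. Indeed, it is expressed by the formulas $\theta(c)\to\varphi(a;c)$, where $\theta\in L(A)$ and $\varphi(x;m)\in\pi$ for all $m\vDash\theta$. Conversely, any consistent union of families $\{\varphi(x;m):m\vDash\theta\}$ with $\varphi,\theta\in L(A)$ generates a partial type ind-definable over $A$. In particular, consistent unions of such partial types are again ind-definable over $A$.

For $\pi(x)$ ind-definable over $A$ and $p(y)\in S(A)$, let $(\pi\otimes p)(x,y)$ be generated by $p(y)$ and the formulas $\theta(y,m)\to\varphi(x;y,m)$, where $m\in\MM$ and $(\varphi,\theta)$ is as above. It is ind-definable over $A$, it contains $\pi$, and for $C\supseteq A$ we have
\[
(a,b)\vDash(\pi\otimes p)|C\iff b\vDash p\text{ and }a\vDash\pi|Cb.
\]

\begin{lem}\label{lem:basic}
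Suppose $\pi(x)$ is generically stable over $A$, and let $C\supseteq A$. Morley sequences below are in $\pi$ and over $A$.
\begin{enumerate}
\item For each $\varphi\in\pi$, there is a finite bound on the number of terms of a Morley sequence that fail $\varphi$.
\item A Morley sequence of length $(|C|+|T|+|x|)^+$ has a term realizing $\pi|C$.
\item The terms of an infinite $C$-indiscernible Morley sequence realize $\pi|C$.
\item $\pi$ is generically stable over $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Being a Morley sequence is type-definable and passes to subsequences, so (1) holds by compactness. For (2), count the formulas in $\pi|C$. Items (3) and (4) are immediate from the definition.
\end{proof}

The next lemma is the consistency assertion in \cite[Lemma 1.8]{KRS}, which builds on \cite[Lemma 2.11]{Simon}. It matters for us that only one of the two types is generically stable, so we reproduce the argument.

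\begin{lem}\label{lem:amalgam}
Suppose $\Pi(x)$ is ind-definable over $D$ and $\pi(x)$ is generically stable over $D$. If $q\in S(D)$ contains $\Pi|D$ and $\pi|D$, then $\Pi\cup\pi\cup q$ is consistent.
\end{lem}

\begin{proof}
Call a finite sequence $\bar e=(e_i)_{i<n}$ of realizations of $q$ \emph{good} if $e_i\vDash\pi|De_{<i}$ and $e_i\vDash\Pi|De_{>i}$ for all $i$. Given a good sequence and a set $C$, we can move the sequence over $D$ so that $e_i\vDash\Pi|DCe_{>i}$ for all $i$. To do so, treat $i=n-1,\ldots,0$ in turn, at stage $i$ applying to $e_{\leq i}$ an automorphism over $De_{>i}$.

Good sequences of every length exist. Indeed, suppose $\bar e$ is good, and let $C$ be a long Morley sequence in $\pi$ over $D$ consisting of realizations of $q$. Move $\bar e$ as above. By Lemma \ref{lem:basic}(2), some term of $C$ realizes $\pi|D\bar e$, and it can be appended to $\bar e$.

Now let $\varphi\in\pi$ and $\psi\in\Pi$. Take a good sequence longer than the bound for $\varphi$ in Lemma \ref{lem:basic}(1), and move it so that all its terms satisfy $\psi$. One of these terms realizes $q\cup\{\varphi,\psi\}$.
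\end{proof}

\subsection{GS-independence}

Every $p\in S(A)$ is contained in a largest partial type $\pi_p$ that is generically stable over $A$ \cite[Corollary 1.9]{KRS}. It contains every partial type that is generically stable over $A$ and consistent with $p$. One writes $C\ind^{\GS}_A b$ if $b\vDash\pi_{\tp(b/A)}|AC$. The two sides play different roles, so we will also express this by saying that \emph{$b$ is generic over $C$}, relative to $A$.

\begin{fact}[{\cite[Lemma 2.1 and Theorem 2.2]{KRS}}]\label{fact:GS}
The relation $\ind^{\GS}$ is invariant, and it is monotone, normal and of finite character on both sides. It also has the following properties.
\begin{enumerate}
\item If $b$ is generic over $C$ relative to $A$, then for every $d$ there is $d'\equiv_{Ab}d$ such that $bd'$ is generic over $C$ relative to $A$.
\item (Left transitivity) If $A\subseteq B\subseteq C$, $B\ind^{\GS}_A b$ and $C\ind^{\GS}_B b$, then $C\ind^{\GS}_A b$.
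\item If $\tp(a/Ab)$ does not fork over $A$, then $a\ind^{\GS}_A b$ and $b\ind^{\GS}_A a$.
\item $a\ind^{\GS}_A a$ if and only if $a\in\acl(A)$.
\end{enumerate}
\end{fact}

\section{Total Morley sequences}\label{sec:total}

Throughout this section $T$ is arbitrary, $A$ is an arbitrary set, and genericity is relative to $A$. Indiscernible sequences are indexed by $\omega$ unless we stretch them. For a set $u$ of indices, $b_u$ denotes $(b_i)_{i\in u}$.

\begin{defn}
An infinite $A$-indiscernible sequence $(b_i)$ is a \emph{total Morley sequence over $A$}, or simply \emph{total}, if $b_v$ is generic over $b_u$ for all finite sets of indices $u<v$.
\end{defn}

This depends only on the EM-type of the sequence over $A$. By finite character, the condition also holds for infinite $u<v$. Consequently, grouping a total sequence into consecutive blocks of a fixed order type yields a total sequence. By Fact \ref{fact:GS}(3), Morley sequences in global types invariant over a model $M$ are total over $M$.

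\begin{lem}\label{lem:forward}
Suppose $I=(b_i)$ is total over $A$.
\begin{enumerate}
\item If $I$ is $AC$-indiscernible, then $I$ is generic over $C$.
\item The reverse of $I$ is total over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The consecutive blocks of length $m$ form an $AC$-indiscernible Morley sequence in $\pi_{\tp(b_{<m}/A)}$. By Lemma \ref{lem:basic}(3), $b_{<m}$ is generic over $C$. Conclude by finite character.

(2) Stretch $I$ to length $\omega+\omega$. Its first half is indiscernible over $A$ and the second half, so (1) applies.
\end{proof}

The next proposition reverses the roles of the sequence and the parameter in Lemma \ref{lem:forward}(1). The idea of counting the length of a Morley sequence inside a formula comes from \cite[Proposition 2.4]{KRS}, where products of generically stable types are assumed to be generically stable. We avoid that assumption by intersecting instances of the formula until the count stabilizes.

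\begin{prop}\label{prop:backward}
If $I=(b_i)_{i<\omega}$ is total over $A$ and $Aa$-indiscernible, then $a$ is generic over $I$.
\end{prop}

\begin{proof}
Let $\pi=\pi_{\tp(a/A)}$, and suppose that $a$ does not realize $\pi|AI$. After grouping $I$ into blocks, there is $\varphi(x;y)\in L(A)$ with $\vDash\varphi(a;b_0)$ and $\neg\varphi(x;b_0)\in\pi$. For $k\geq1$, let $n(k)$ be the greatest length of a Morley sequence in $\pi$ over $A$ whose terms all satisfy $\bigwedge_{i<k}\varphi(x;b_i)$. This is finite by Lemma \ref{lem:basic}(1), and it is positive because $a$ satisfies the conjunction. Fix $k$ such that $n=n(k)$ is as small as possible. By compactness, we have:
\begin{itemize}
\item[$(*)$] If $I'$ is any sequence with the EM-type of $I$ over $A$, there is a Morley sequence $\bar c$ in $\pi$ over $A$, of length $n$, whose terms satisfy $\varphi(x;b')$ for all $b'$ in $I'$.
\end{itemize}

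Let $\kappa=(|A|+|T|+|x|)^+$. We construct $(a_j,B_j)_{j<\kappa}$ so that:
\begin{itemize}
\item each $B_j$ is a block of length $k$, and the concatenation of the $B_j$ has the EM-type of $I$ over $A$;
\item $a_jB_j\equiv_A ab_{<k}$;
\item $a_j$ is generic over $a_{<j}$.
\end{itemize}
At stage $j$, choose a block $B_j$ continuing the sequence $B_{<j}$. By totality, it is generic over $B_{<j}$. After moving it over $AB_{<j}$, we may assume that it is generic over $a_{<j}B_{<j}$. By Fact \ref{fact:GS}(1), there is $a_j$ with $a_jB_j\equiv_A ab_{<k}$ such that $a_jB_j$ is generic over $a_{<j}$. Monotonicity gives the third requirement.

Apply $(*)$ to the concatenation of the $B_j$ to obtain $\bar c$. Since $(a_j)_{j<\kappa}$ is a Morley sequence in $\pi$, Lemma \ref{lem:basic}(2) gives $j$ with $a_j\vDash\pi|A\bar c$. Then $(\bar c,a_j)$ is a Morley sequence of length $n+1$ whose terms satisfy $\varphi(x;b')$ for all $b'$ in $B_j$. As $B_j\equiv_A b_{<k}$, this contradicts $n=n(k)$.
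\end{proof}

We come to the main construction. We have to build a sequence in which every initial segment is generic over the rest, and each new term affects all earlier cuts at once. To handle this, we carry along a single ind-definable type that records the requirements for all cuts. Proposition \ref{prop:backward} and Lemma \ref{lem:amalgam} then let us add one more requirement at each step.

\begin{thm}\label{thm:main}
Suppose $I$ is total over $A$ and $Aa$-indiscernible. Then there is a total Morley sequence $J$ over $A$, beginning with $a$, such that $J$ is $AI$-indiscernible and $I$ is $AJ$-indiscernible.
\end{thm}

\begin{proof}
Put $D=A\cup I$ and $p=\tp(a/A)$, and let $\kappa$ be a sufficiently large cardinal. We construct tuples $(a_\alpha)_{\alpha<\kappa}$ and an increasing chain of partial types $\Phi_\alpha(x_{<\alpha})$, $\alpha\leq\kappa$, each ind-definable over $A$. Writing $\pi_\beta=\pi_{\tp(a_{\leq\beta}/A)}$, we require for all $\alpha\leq\kappa$:
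\begin{enumerate}[(a)]
\item $a_\beta\equiv_D a$ for all $\beta<\alpha$, and $I$ is $Aa_{<\alpha}$-indiscernible.
\item $a_{<\alpha}\vDash\Phi_\alpha|D$.
\item If $C\supseteq A$ and $c_{<\alpha}\vDash\Phi_\alpha|C$, then $c_{\leq\beta}\vDash\pi_\beta|Cc_{(\beta,\alpha)}$ for all $\beta<\alpha$.
\end{enumerate}
Here $(\beta,\alpha)$ is the open interval of ordinals. Let $\Phi_0$ be the trivial type in no variables. At a limit stage, let $\Phi_\alpha$ be generated by the earlier types. It is consistent with $\tp(a_{<\alpha}/D)$ by compactness, which gives (b). Conditions (a) and (c) hold because a formula involves only finitely many terms.

Suppose $a_{<\alpha}$ and $\Phi_\alpha$ are given. We first choose $a_\alpha$. By (b), there is $c\equiv_D a_{<\alpha}$ with $c\vDash\Phi_\alpha|Da$. By Ramsey's theorem and compactness, let $I'$ be an $Aca$-indiscernible sequence realizing the EM-type of $I$ over $Aca$. Since $I$ is indiscernible over $Ac$ and, separately, over $Aa$, we have
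\[
cI'\equiv_A cI\equiv_A a_{<\alpha}I\qquad\text{and}\qquad aI'\equiv_A aI.
\]
We also have $c\vDash\Phi_\alpha|AI'a$. Indeed, by ind-definability, this condition is expressed by formulas over $Aca$ that hold of all increasing tuples from $I$. Let $\sigma$ be an automorphism over $A$ taking $cI'$ to $a_{<\alpha}I$, and put $a_\alpha=\sigma(a)$. Then (a) holds for $\alpha+1$, and $a_{<\alpha}\vDash\Phi_\alpha|Da_\alpha$. In other words,
\[
a_{\leq\alpha}\vDash(\Phi_\alpha\otimes p)|D.
\]
As $I$ is total and $Aa_{\leq\alpha}$-indiscernible, Proposition \ref{prop:backward} gives
\[
a_{\leq\alpha}\vDash\pi_\alpha|D.
\]
Now $\Phi_\alpha\otimes p$ is ind-definable over $D$, and $\pi_\alpha$ is generically stable over $D$ by Lemma \ref{lem:basic}(4). By Lemma \ref{lem:amalgam},
\[
(\Phi_\alpha\otimes p)\cup\pi_\alpha\cup\tp(a_{\leq\alpha}/D)
\]
is consistent. Let $\Phi_{\alpha+1}$ be generated by $(\Phi_\alpha\otimes p)\cup\pi_\alpha$. It is ind-definable over $A$, and (b) holds. To check (c), suppose $c_{\leq\alpha}\vDash\Phi_{\alpha+1}|C$. The case $\beta=\alpha$ holds because $\pi_\alpha\subseteq\Phi_{\alpha+1}$. For $\beta<\alpha$, note that $c_{<\alpha}\vDash\Phi_\alpha|Cc_\alpha$, and apply (c) at stage $\alpha$ to the set $Cc_\alpha$. This completes the construction.

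By (b) and (c) at stage $\kappa$, each $a_{\leq\beta}$ is generic over $a_{(\beta,\kappa)}$. By the Erd\H{o}s--Rado theorem \cite[Lemma 7.2.12]{TZ}, there is a $D$-indiscernible sequence $J=(a'_j)_{j<\omega}$ such that each finite increasing tuple from $J$ has the same type over $D$ as an increasing tuple from $(a_\alpha)_{\alpha<\kappa}$. By (a), $I$ is $AJ$-indiscernible, and after an automorphism over $D$ we may assume $a'_0=a$. By monotonicity, $a'_u$ is generic over $a'_v$ for all finite $u<v$. So the reverse of $J$ is total, and $J$ is total by Lemma \ref{lem:forward}(2).
\end{proof}

\begin{cor}\label{cor:existence}
Every tuple begins a total Morley sequence over $A$.
\end{cor}

\begin{proof}
Take $I$ to be a sequence of empty tuples.
\end{proof}

\section{Symmetry in arbitrary theories}\label{sec:symmetry}

In a simple theory, $a$ is independent from $b$ over $A$ exactly when some Morley sequence over $A$ beginning with $b$ is $Aa$-indiscernible. With total Morley sequences available over every set, we can take this as a definition.

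\subsection{Total independence}

\begin{defn}
We write $a\ind^{\tot}_A b$, and say that $a$ is \emph{totally independent} from $b$ over $A$, if there is an $Aa$-indiscernible total Morley sequence over $A$ beginning with $b$.
\end{defn}

As usual, $a\ind^d_A b$ means that $\tp(a/Ab)$ does not divide over $A$, and $a\ind^u_A b$ means that it is finitely satisfiable in $A$.

\begin{thm}\label{thm:props}
In every theory, $\ind^{\tot}$ is invariant, it is monotone and normal on both sides, and it has the following properties over arbitrary sets.
\begin{enumerate}
\item (Symmetry) $a\ind^{\tot}_A b$ if and only if $b\ind^{\tot}_A a$.
\item (Extension) If $a\ind^{\tot}_A b$, then for every $c$ there is $a'\equiv_{Ab}a$ with $a'\ind^{\tot}_A bc$.
\item (Full existence) For all $a$ and $b$ there is $a'\equiv_A a$ with $a'\ind^{\tot}_A b$.
\item If $a\ind^d_A b$, then $a\ind^{\tot}_A b$. If $a\ind^{\tot}_A b$, then $a\ind^{\GS}_A b$ and $b\ind^{\GS}_A a$.
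\item (Local character) For every finite tuple $a$ and every set $B$, we have $a\ind^{\tot}_C B$ for a club of $C\in[B]^{\leq|T|}$.
\item (Anti-reflexivity) $a\ind^{\tot}_A a$ if and only if $a\in\acl(A)$.
\item (Witnessing) An $A$-indiscernible sequence $I=(b_i)_{i<\omega}$ is total if and only if $b_{<n}\ind^{\tot}_A b_{\geq n}$ for all $n$. If $I$ is total and $Aa$-indiscernible, then $a\ind^{\tot}_A I$.
\end{enumerate}
\end{thm}

\begin{proof}
Invariance, monotonicity and normality follow from the same properties of $\ind^{\GS}$. Symmetry is Theorem \ref{thm:main}.

For (2), symmetry gives an $Ab$-indiscernible total sequence $J$ beginning with $a$. By Ramsey's theorem and compactness, some $J'\equiv_{Ab}J$ is $Abc$-indiscernible. If $a'$ is its first term, then $bc\ind^{\tot}_A a'$, and we apply symmetry again. Item (3) is the case of (2) in which $b$ is empty.

For (4), let $I$ be a total sequence beginning with $b$, as given by Corollary \ref{cor:existence}. If $a\ind^d_A b$, then some $I'\equiv_{Ab}I$ is $Aa$-indiscernible, so $a\ind^{\tot}_A b$. The second assertion follows from Lemma \ref{lem:forward}(1) and Proposition \ref{prop:backward}.

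The sets $C\in[B]^{\leq|T|}$ with $B\ind^u_C a$ form a club; see the proof of \cite[Theorem 2.2]{KRS}. So (5) follows from (4) and (1). In (6), the forward direction follows from (4) and Fact \ref{fact:GS}(4). Conversely, if $a\in\acl(A)$, then the constant sequence with value $a$ is total.

Finally, if $I$ is total and $Aa$-indiscernible, stretch it over $Aa$ to length $\omega\cdot\omega$. The blocks of length $\omega$ witness $a\ind^{\tot}_A I$. Applying this to a tail of $I$ gives $b_{<n}\ind^{\tot}_A b_{\geq n}$. The remaining implication in (7) follows from (4).
\end{proof}

By (7), total independence is witnessed by its own total Morley sequences. It is clearly the largest subrelation of $\ind^{\GS}$ with this property.

Item (4) has a consequence that does not mention the new relation. It strengthens Fact \ref{fact:GS}(3) from forking to dividing. It also strengthens the fact that dividing independence implies algebraic independence, for which see \cite{CK}.

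\begin{cor}
In every theory, if $a\nind^{\GS}_A b$, then both $\tp(a/Ab)$ and $\tp(b/Aa)$ divide over $A$.
\end{cor}

\begin{proof}
Combine items (1) and (4) of Theorem \ref{thm:props}.
\end{proof}

\subsection{Simple, \texorpdfstring{NSOP$_1$}{NSOP1} and treeless theories}

We now check that nothing is lost in the cases where GS-independence is known to be symmetric. We need no information about treeless theories beyond the following fact.

\begin{fact}[{\cite[Corollary 4.8 and Proposition 6.4]{KRS}}]\label{fact:known}
In a simple theory, $\ind^{\GS}$ is forking independence. In an NSOP$_1$ theory, it is Kim-independence over models. In a treeless theory, it is symmetric and base monotone.
\end{fact}

\begin{prop}\label{prop:agree}
The relations $\ind^{\tot}$ and $\ind^{\GS}$ coincide in simple theories, in treeless theories, and over models in NSOP$_1$ theories.
\end{prop}

\begin{proof}
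Only one inclusion needs proof. In a simple theory, $\ind^{\GS}=\ind^d$, so Theorem \ref{thm:props}(4) applies. If $T$ is NSOP$_1$ and $a\ind^{\GS}_M b$, then $a$ is Kim-independent from $b$ over $M$. Hence some coheir Morley sequence beginning with $b$ is $Ma$-indiscernible \cite{KR}, and such a sequence is total.

Suppose $T$ is treeless and $a\ind^{\GS}_A b$. Since $b\vDash\pi_{\tp(b/A)}|Aa$, there is a Morley sequence in $\pi_{\tp(b/A)}$ over $A$ consisting of realizations of $\tp(b/Aa)$. By type-definability and Ramsey's theorem, we may take it to be an $Aa$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$. By symmetry, $b_m\ind^{\GS}_A b_{<m}$ for all $m$. By base monotonicity, $b_m\ind^{\GS}_{Ab_{[n,m)}}b_{<n}$ whenever $n\leq m$. Left transitivity and induction on $m$ give $b_{[n,m]}\ind^{\GS}_A b_{<n}$. By symmetry once more, the sequence is total.
\end{proof}

So symmetry does not single out the NSOP$_1$ theories once the generic sequences are chosen in this way. Amalgamation does.

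\begin{cor}
$T$ is NSOP$_1$ if and only if $\ind^{\tot}$ satisfies the independence theorem over models.
\end{cor}

\begin{proof}
The forward direction follows from Proposition \ref{prop:agree} and the independence theorem for Kim-independence \cite{KR}. Conversely, $\ind^{\tot}$ contains both coheir and heir independence. So the independence theorem for $\ind^{\tot}$ implies the weak independent amalgamation property of \cite[Theorem 5.7]{CR}, which characterizes NSOP$_1$.
\end{proof}

\begin{quest}
Does $\ind^{\tot}$ have finite character? For $n\geq4$, is $T$ NSOP$_n$ if and only if every $n$-cycle of totally independent types $p_i(x_i,x_{i+1})$, $i\in\mathbb{Z}/n\mathbb{Z}$, over a model, with matching restrictions to the $x_i$, is consistent?
\end{quest}

\section{GS-independence in ordered and valued fields}\label{sec:fields}

In this section, $T$ is either the theory of real closed fields or the theory of algebraically closed nontrivially valued fields of residue characteristic $0$. We write $|y|$ for the absolute value in the first case, and for the valuation, written multiplicatively, in the second. The two cases have the same proof.

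\subsection{Points and lines}

Fix $\varepsilon$ which is a positive infinitesimal in the ordered case and satisfies $0<|\varepsilon|<1$ in the valued case. Let $M=\acl(\varepsilon)$, a countable model. Put
\[
\mathcal{O}=\{y:|y|^n\leq|\varepsilon|^{-1}\text{ for all }n\geq 1\},\qquad
\mm=\{y:|y|^n<|\varepsilon|\text{ for some }n\geq 1\}.
\]
Then $\mathcal{O}$ is a valuation ring with maximal ideal $\mm$, the nonzero rationals are units in $\mathcal{O}$, and $\mm$ is a union of $M$-definable sets.

A \emph{point} is a pair $(x,r)$ with $r\neq0$, and a \emph{line} is a pair $(c,l)$ with $|l|\leq1$. They are \emph{incident} if
\[
\frac{x-c}{r}-l\in\mm.
\]
In the ordered case, one should picture the line $x=c+lr$, thickened in proportion to $|r|$. Lines with the same slope eventually merge, whereas lines with different slopes essentially meet only once.

\begin{lem}\label{lem:concurrent}
Suppose some point is incident with the lines $a_i=(c_i,l_i)$ for $i<3$, and $l_1-l_0\notin\mm$. Then $a_2$ is incident with a point in $\dcl(a_0a_1)$.
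\end{lem}

\begin{proof}
Let $(x,r)$ be the given point, and put $e_i=(x-c_i)/r-l_i\in\mm$. Define
\[
r^*=\frac{c_0-c_1}{l_1-l_0},\qquad x^*=c_0+l_0r^*,\qquad\rho=\frac{r^*}{r}.
\]
Then $e_0-e_1=(l_1-l_0)(1-\rho)$. Since $l_1-l_0$ is a unit, $\rho\in1+\mm$, and in particular $r^*\neq0$. Finally,
\[
\frac{x^*-c_2}{r^*}-l_2=\rho^{-1}(e_2-e_0)+(1-\rho^{-1})(l_0-l_2)\in\mm.\qedhere
\]
\end{proof}

Fix a nonprincipal ultrafilter $\mathcal{U}$ on the positive integers. Let $\lambda$ realize $\lim_{j\to\mathcal{U}}\tp(j^{-1}/M)$, and let $N=\acl(M\lambda)$. The values $|\varepsilon|^n$ are coinitial in $|N^\times|$. In the ordered case, this holds because $\lambda$ is a positive infinitesimal with $\varepsilon<\lambda^n$ for all $n$, so each nonzero element of $\mathbb{Q}[\varepsilon,\lambda]$ has absolute value between two integer powers of $\varepsilon$. In the valued case, the residue of $\lambda$ is transcendental over the residue field of $M$, so $N$ and $M$ have the same value group.

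Next we choose a Cauchy sequence in $M$ with no limit in $N$. Let $u_1=0$, and recursively choose $u_{n+1}\in\{u_n,u_n+\varepsilon^{2n+1}\}$. Put
\[
D_n=\{y:|y-u_n|<|\varepsilon|^{2n}\}.
\]
The two possibilities for $D_{n+1}$ are disjoint subsets of $D_n$. Since $N$ is countable, we can make the choices so that $\bigcap_nD_n$ contains no element of $N$. Fix $c\in\bigcap_nD_n$, and let $a$ be the line $(c,\lambda)$.

\begin{lem}\label{lem:complete}
The conditions $x\in D_n$, for all $n$, determine a complete type over $N$. Together with the conditions $0<|r|<|\varepsilon|^n$, for all $n$, and $r>0$ in the ordered case, they determine a complete type $s(x,r)$ over $N$.
\end{lem}

\begin{proof}
Let $P\in N[X]$ be nonzero. For large $n$, it has no root in $D_n$. In the ordered case, $P$ then has constant sign on $D_{n+1}$, and $|P|$ is bounded there between two positive elements of $N$. In the valued case, $|P|$ is constant on $D_n$, with value in $|N^\times|$. By quantifier elimination, $\tp(x/N)$ is determined. Moreover, $|N^\times|$ is coinitial in $|N(x)^\times|$. So $|r|$ lies below all of $|N(x)^\times|$, and this determines $\tp(r/Nx)$.
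\end{proof}

\begin{lem}\label{lem:small}
We have $\tp(a/M)=\lim_{j\to\mathcal{U}}\tp(c,j^{-1}/M)$. If $a'\equiv_M a$ and $b$ is any point incident with $a'$, then $a'$ is not generic over $b$ relative to $M$.
\end{lem}

\begin{proof}
In an elementary extension of $\MM$, let $\lambda'$ realize $\lim_{j\to\mathcal{U}}\tp(j^{-1}/\MM)$. An automorphism over $M$ taking $\lambda'$ to $\lambda$ takes $c$ to another element of $\bigcap_nD_n$. So Lemma \ref{lem:complete} gives $(c,\lambda')\equiv_M(c,\lambda)$, which is the first assertion.

Let $\pi(z,w)$ be generated by $\tp(a/M)$ and the conditions
\begin{enumerate}[(i)]
\item $w-l\notin\mm$, for all $l\in\MM$;
\item $(z,w)$ is not incident with $b$, for all points $b$ of $\MM$.
\end{enumerate}
For each $l\in\MM$, there is at most one $j$ with $j^{-1}-l\in\mm$. Hence $(c,\lambda')$ satisfies (i). It then satisfies (ii) as well, since $(x-c)/r\in\MM$ for each point $(x,r)$ of $\MM$. So $\pi$ is consistent, and it is visibly ind-definable over $M$.

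Let $(c_i,l_i)_{i<\omega}$ be a Morley sequence in $\pi$ over $M$. By (i), the $l_i$ are pairwise distinct modulo $\mm$, so each formula in (i) fails for at most one term. By (ii) and Lemma \ref{lem:concurrent}, no point is incident with three of these lines, so each formula in (ii) fails for at most two terms. Every formula of $\pi$ follows from finitely many generators. Therefore $\pi$ is generically stable over $M$, and $\pi\subseteq\pi_{\tp(a/M)}$. The second assertion now follows from (ii).
\end{proof}

\subsection{Failure of symmetry}

Put $r_n=\varepsilon^{2n-1}$. For $l\in N$ with $|l|\leq1$, choose
\[
b^l\vDash\lim_{n\to\mathcal{U}}\tp(u_n+lr_n,\,r_n/Nc).
\]
For $n\geq k+2$ we have $u_n+lr_n\in D_k$, so $b^l$ realizes the type $s$ of Lemma \ref{lem:complete}, whatever $l$ is. Taking $l=0$ shows that $s$ is finitely satisfiable in $M$. Since $|u_n-c|<|\varepsilon r_n|$, the point $b^l=(x,r)$ satisfies
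\begin{equation}\label{eq:incident}
\left|\frac{x-c}{r}-l\right|<|\varepsilon|.
\end{equation}
In particular, it is incident with $(c,l)$. Thus, for $b=b^\lambda$, we have
\begin{equation}\label{eq:config}
b\ind^u_M N,\qquad b\ind^u_N Nc,\qquad b\nind^{\GS}_M a,
\end{equation}
where the last statement comes from Lemma \ref{lem:small}.

\begin{thm}\label{thm:fields}
In real closed fields, and in algebraically closed valued fields of residue characteristic $0$, GS-independence over models is neither symmetric nor right transitive.
\end{thm}

\begin{proof}
By Fact \ref{fact:GS}(3), the first two statements of \eqref{eq:config} give GS-independence in both directions. From $N\ind^{\GS}_M b$ and $Nc\ind^{\GS}_N b$, left transitivity yields $Nc\ind^{\GS}_M b$. As $a$ is a tuple from $Nc$, we get $a\ind^{\GS}_M b$. But $b\nind^{\GS}_M a$, so symmetry fails. Likewise, $b\ind^{\GS}_M N$ and $b\ind^{\GS}_N Nc$, whereas $b\nind^{\GS}_M Nc$, so right transitivity fails.
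\end{proof}

Recall that a relation $\ind$ has \emph{strong finite character} if, whenever $a\nind_M b$, there is a formula in $\tp(a/Mb)$ all of whose realizations $a'$ satisfy $a'\nind_M b$. Kim-independence in NSOP$_1$ theories has this property, and it is also transitive. The next corollary shows that neither property could have been included in Theorem \ref{thm:props}, for any choice of relation.

\begin{cor}
In the theories of Theorem \ref{thm:fields}, let $\ind$ be an invariant symmetric relation over models that is implied by $\ind^u$ and implies $\ind^{\GS}$. Then $\ind$ is not transitive and does not have strong finite character.
\end{cor}

\begin{proof}
Transitivity and \eqref{eq:config} would give $b\ind_M Nc$, and hence $b\ind^{\GS}_M a$, which is false.

For the second claim, let $j\geq1$. The type $\tp(b^{1/j}/Mc)$ is finitely satisfiable in $M$, and $b^{1/j}\equiv_M b$. Choose a line $a_j$ with $a_jb\equiv_M(c,j^{-1})b^{1/j}$. Then $b\ind^u_M a_j$, so $a_j\ind_M b$. Let $a'\vDash\lim_{j\to\mathcal{U}}\tp(a_j/Mb)$. Strong finite character would give $a'\ind_M b$, and hence $b\ind^{\GS}_M a'$. However, $a'\equiv_M a$ by Lemma \ref{lem:small}, and $b$ is incident with $a'$ because \eqref{eq:incident} passes to the limit. This contradicts Lemma \ref{lem:small}.
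\end{proof}

\section{From \texorpdfstring{NSOP$_3$}{NSOP3} to \texorpdfstring{NSOP$_4$}{NSOP4}}\label{sec:nsop4}

Every NSOP$_3$ theory is NSOP$_1$ \cite{MutNSOP2,Chernikov}, so GS-independence is symmetric over models in NSOP$_3$ theories by Fact \ref{fact:known}. In this section, we show that this is sharp, by keeping the incidence geometry of Section \ref{sec:fields} and discarding the field. Recall that $T$ is NSOP$_4$ if every definable relation with an infinite chain has a directed $4$-cycle.

A \emph{colored plane} consists of points, lines and colors, an incidence relation between points and lines, and three functions. The function $\col$ assigns a color to each line. The symmetric function $f$ assigns a color to each pair of distinct points. The function $g$ assigns a point to each pair of lines of different colors. We require:
\begin{itemize}
\item if distinct points $b,b'$ lie on $\ell$, then $f(b,b')=\col(\ell)$;
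\item $g(\ell,\ell')$ lies on both $\ell$ and $\ell'$.
\end{itemize}
It follows that $g(\ell,\ell')$ is the only common point of $\ell$ and $\ell'$. Formally, we use one sort with three unary predicates, and a function returns its first argument outside its intended domain. Colored planes form a uniformly locally finite universal class.

Call a system of points, lines and colors, with incidence, a total function $\col$ and a symmetric partial function $f$, a \emph{sketch} if:
\begin{enumerate}[(S1)]
\item whenever distinct points $b,b'$ lie on $\ell$ and $f(b,b')$ is defined, it equals $\col(\ell)$;
\item two lines of different colors have at most one common point.
\end{enumerate}
Every sketch can be completed to a colored plane, with no new incidences among its elements. First, for each pair of lines of different colors with no common point, add a new point lying on these two lines only. This preserves (S1) and (S2). Then put $f(b,b')=\col(\ell)$ whenever $b,b'$ lie on a common line $\ell$, which is unambiguous by (S2). Give each remaining pair a new color. Any colored plane contained in the sketch is a substructure of the completion.

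\begin{lem}\label{lem:glue}
Let $(X_t)$ be colored planes such that each $X_s\cap X_t$ is a substructure of both $X_s$ and $X_t$. Assume that if each two of three elements lie in a common $X_t$, then all three do. Then $\bigcup_tX_t$ satisfies (S1). Moreover, if distinct points $b,b'$ both lie on lines $\ell,\ell'$ of different colors, then no $X_t$ contains both $b$ and $b'$, and no $X_t$ contains both $\ell$ and $\ell'$.
\end{lem}

\begin{proof}
The three elements in an instance of (S1) lie in a common $X_t$, so (S1) holds. If $b,b'$ lie in a common $X_t$, then $\col(\ell)=f(b,b')=\col(\ell')$, a contradiction. Suppose $\ell,\ell'\in X_t$. Then $b,\ell,\ell'$ lie in a common $X_s$, so $b$ is the value of $g(\ell,\ell')$ in $X_s$, and hence in $X_t$. The same holds for $b'$, so $b=b'$.
\end{proof}

For two planes $X_0,X_1$, the three-element hypothesis is automatic. A failure of (S2) would have, say, $b\in X_0\setminus X_1$ and $b'\in X_1\setminus X_0$, which forces $\ell,\ell'\in X_0\cap X_1$ and contradicts the lemma. So $X_0\cup X_1$ is a sketch, and the finite colored planes form a Fra\"iss\'e class. Let $T^*$ be the theory of its limit. It is $\omega$-categorical and eliminates quantifiers.

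\begin{prop}
$T^*$ is NSOP$_4$.
\end{prop}

\begin{proof}
Let $(A_i)_{i<\omega}$ be an indiscernible sequence of enumerated finite substructures. It suffices to find $A'_t$, for $t\in\mathbb{Z}/4\mathbb{Z}$, with $A'_tA'_{t+1}\equiv A_0A_1$ for all $t$. By indiscernibility, any two of the $A_i$ intersect in the same substructure $R$, consisting of the constant coordinates. Take four copies $A'_t$ of $A_0$, disjoint over $R$. Let $X_t$ be a copy of $\langle A_0A_1\rangle$ in which $A'_t,A'_{t+1}$ play the roles of $A_0,A_1$, with $X_t\cap X_{t+1}=A'_{t+1}$ and $X_t\cap X_{t+2}=R$. By quantifier elimination, it suffices to show that $\bigcup_tX_t$ is a sketch.

Each element belongs to one of the $X_t$, to two consecutive ones, or to all four. So Lemma \ref{lem:glue} applies. Suppose $b,b',\ell,\ell'$ violate (S2). By the lemma, after rotating the indices and possibly exchanging $\ell$ and $\ell'$, we have $b\in A'_0$, $\ell\in A'_1$, $b'\in A'_2$ and $\ell'\in A'_3$, with none of them in $R$. Let $b_i,\ell_i,\ell'_i$ be the elements of $A_i$ in the corresponding coordinates. Then $b_i$ lies on $\ell_j$ for $i<j$, and on $\ell'_j$ for $j<i$. So the distinct points $b_1,b_2$ lie on each of $\ell_3$, $\ell_4$ and $\ell'_0$. These three lines therefore have the same color, which belongs to $A_3\cap A_4=R$. Hence $\col(\ell)=\col(\ell')$, a contradiction.
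\end{proof}

\begin{thm}
In $T^*$, GS-independence over models is neither symmetric nor right transitive.
\end{thm}

\begin{proof}
Take models $M\prec N$ and a color $\mu\in N\setminus M$. Let $q_0(y)$ say that $y$ is a new point, on no line of $\MM$, and that the colors $f(y,m)$, for the points $m$ of $\MM$, are distinct and new. Let $q_1(y)$ be defined in the same way, except that $f(y,m)=\mu$ for the points $m\notin N$. These are complete global types with the same restriction to $N$. The first is $M$-invariant and the second is $N$-invariant.

Let $(b_i)_{i<\omega}$ be a Morley sequence in $q_1$ over $N$. Adding to $\langle N,b_{<\omega}\rangle$ a line of color $\mu$ whose points are exactly the $b_i$ gives a sketch. So there is a line $\ell$ of color $\mu$ that contains all the $b_i$ and no point of $N$. By Ramsey's theorem, we may assume that $(b_i)_{i<\omega}$ is $N\ell$-indiscernible. Put $b=b_0$. The sequence is total over $N$, so $b\ind^{\tot}_N N\ell$ by Theorem \ref{thm:props}. Also $b\ind^{\tot}_M N$, since $b\vDash q_0|N$. Both statements give GS-independence in both directions. As in the proof of Theorem \ref{thm:fields}, it remains to show that $b\nind^{\GS}_M\ell$.

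Let $\pi(x)$ be generated by $\tp(\ell/M)$ and the conditions that $\col(x)\notin\MM$ and that no point of $\MM$ lies on $x$. To see that $\pi$ is consistent, amalgamate a copy of $\langle M\ell\rangle$ with $\MM$ over $M$ as above, and use that $\mu\notin M$ and that $\ell$ contains no point of $M$. Clearly $\pi$ is ind-definable over $M$. The lines in a Morley sequence in $\pi$ have distinct colors, and each avoids the intersection point of any two earlier ones. So each color occurs at most once, and each point lies on at most two of the lines. Hence $\pi$ is generically stable over $M$. Since $b$ lies on $\ell$, the line $\ell$ does not realize $\pi|Mb$, so $b\nind^{\GS}_M\ell$.
\end{proof}

\end{document}
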